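\documentclass[12pt]{elsart}

\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{frontmatter}

\title{Orbitals of minimum statistical complexity and minimum Fisher-Shannon information in the $H$-atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has suggested that, in each energy level of the $H$-atom, the statistical
complexity and the Fisher-Shannon information are smallest for the highest angular momentum,
$l=n-1$. For the complexity this rule is shown to be false: in every sufficiently high level
the minimum is reached only at $l=n-3$, $|m|=n-5$, and its value tends to $1.308\ldots$
For the Fisher-Shannon information the rule is proved for all $n$, and the only minimizers
are the circular orbitals $l=|m|=n-1$. Both results hold in position and in momentum space.
\end{abstract}

\end{frontmatter}

\maketitle

The $n^2$ orbitals of a level of the hydrogen atom ($H$-atom) share one energy but have very
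different shapes. Information theory offers several ways of ranking them, among them the Shannon
entropy \cite{yanez1994}, the Fisher information \cite{romera2005}, and two products built from such
quantities: the statistical complexity $C$ \cite{lopez1995,catalan2002} and the Fisher-Shannon
information $P$ \cite{romera2004}. From calculations for $n=15$ and $n=30$, Sa\~nudo and
L\'opez-Ruiz \cite{sanudo2008} concluded that both products are minimized in each level at $l=n-1$.
Later work supplied further numerical evidence, upper bounds, and asymptotic values for special
families of states \cite{dehesa2009,lopezrosa2009,lopezrosa2013}. The rule is still quoted
as an established fact \cite{halder2026}, although we know of no proof.

In this letter we decide the question for both indicators, and the two answers are opposite.
The closest antecedents of the negative one are two numerical observations of Dehesa, Guerrero
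and S\'anchez-Moreno. The complexity of a spherical harmonic has its minimum slightly before
$m=l$ \cite{rotator}, and that of the Hermite densities, or of Laguerre and Jacobi densities with
large parameters, decreases at first with the degree \cite{polynomials}.

We begin with the wave functions, $R_{n,l}(r)Y_{l,m}$ in position space and
$\hat R_{n,l}(p)Y_{l,m}$ in momentum space, in atomic units. The numbers of radial and angular
nodes are
\begin{equation}
k=n-l-1\;,\hspace{1cm} j=l-|m|\;.
\end{equation}
Each factor is governed by a probability density $\sigma$, the product of a classical weight and the
square of its orthonormal polynomial of degree $\nu$. There are three cases.
\begin{itemize}
\item[(r)] For $W=R_{n,l}^2$ the variable is $x=2r/n$, the weight is $x^\alpha e^{-x}$ with
$\alpha=2l+1$, and $\nu=k$. We put $A=x/2n$ and $B=2n/x$.
\item[(p)] For $W=\hat R_{n,l}^2$ the variable is $z=(n^2p^2-1)/(n^2p^2+1)$, the weight is
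$(1-z^2)^{\mu-1/2}$ with $\mu=l+1$, and $\nu=k$. We put $A=1-z$ and $B=(1-z)^4(1-z^2)^{-1/2}$.
\item[(a)] For $W=|Y_{l,m}|^2$ the variable is $z=\cos\theta$, the weight is $(1-z^2)^{\mu-1/2}$
with $\mu=|m|+1/2$, and $\nu=j$. We put $A=B=1$.
\end{itemize}
In each case the variable is distributed with density $A\sigma$, and $W$ is a constant multiple of
$B\sigma$. In case (p) the constant is $n^3$.

We write $\psi$ for the digamma function, $\mathrm{B}(\cdot,\cdot)$ for the beta function, and
$b_i=4^{-i}\binom{2i}{i}$. By Wallis' product, $b_i<(\pi i)^{-1/2}$, and $(2i+1)b_i^2$ decreases
through the values $1,3/4,\ldots$ to $2/\pi$. The decimals below are evaluations of explicit
expressions.

First, we consider the statistical complexity of a density $\rho$,
\begin{equation}
C=e^{S}D\;,\hspace{1cm} S=-\int\rho\ln\rho\;,\hspace{1cm} D=\int\rho^2\;,
\end{equation}
denoted by $C_r$ in position space and by $C_p$ in momentum space. Let $\lambda_\nu$ be the value of
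$\ln C$ for the Hermite density $\varrho_\nu=H_\nu^2e^{-x^2}/(2^\nu\nu!\sqrt\pi)$.

\medskip\noindent
{\bf Theorem 1.} {\it For all sufficiently large $n$, the only orbitals of level $n$ that minimize
$C_r$ are those with $l=n-3$, $|m|=n-5$. As $n\to\infty$,
\begin{equation}
\min_{l,m}C_r\to e^{2\lambda_2}=1.308\ldots,\hspace{8mm}
\min_{l=n-1,\;m}C_r\to e^{\lambda_0+\lambda_2}=1.333\ldots
\end{equation}
The same statements hold for $C_p$.}
\medskip

For comparison, the circular orbitals have the limit $e/2=1.359\ldots$ \cite{lopezrosa2009}.
To prove the theorem, note that $\ln C$ is the sum of a radial and an angular term, each of the form
\begin{equation}
\lambda[W]=\ln\langle W\rangle-\langle\ln W\rangle
=\left\langle \frac{W}{\langle W\rangle}-1-\ln\frac{W}{\langle W\rangle}\right\rangle\geq0\;.
\label{gap}
\end{equation}
The averages are taken with $A\sigma$, and constant factors in $W$ are irrelevant. We shall establish
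three facts, the first two in each of the cases (r), (p), (a).
\begin{itemize}
\item[(i)] If $\nu$ is fixed and $l\to\infty$, then $\lambda[W]\to\lambda_\nu$.
\item[(ii)] If $\nu\to\infty$, then $\lambda[W]\to\infty$, however $\alpha$ or $\mu$ varies.
\item[(iii)] $\lambda_2<0.1344$, whereas $\lambda_\nu>0.135$ for every $\nu\neq2$.
\end{itemize}
These suffice. By (i), $\ln C\to2\lambda_2$ for $k=j=2$. By (ii) and (\ref{gap}), $k$ and $j$ then
stay bounded along any sequence of minimizers. A pair $(k,j)$ that occurs infinitely often satisfies
$\lambda_k+\lambda_j\leq2\lambda_2$ by (i), so it is $(2,2)$ by (iii). The same argument with $k=0$
imposed gives the second limit.

For (i), put $x=\alpha+\sqrt{2\alpha}\,\xi$ or $z=\xi/\sqrt\mu$, regard $\sigma$ as a density in
$\xi$, and take $W=B\sigma$. The rescaled Laguerre and Gegenbauer polynomials converge to Hermite
polynomials \cite[Sec.~18.7]{dlmf}, so $\sigma\to\varrho_\nu$ and $A,B\to1$ pointwise. The weight,
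divided by its value at $\xi=0$, is at most $e^{-\xi^2/(1+|\xi|)}$ or $e^{-\xi^2/2}$, respectively.
The factors $A$ and $B$ only shift the large exponents of $x$ and $1\pm z$ by bounded amounts.
Hence $A\sigma$, $W$ and $A\sigma W^{-1/2}$ are bounded by a fixed multiple of $e^{-|\xi|/4}$ for
large $l$. Since $W^{1/2}|\ln W|$ is then bounded, dominated convergence applies to
$\langle W\rangle$ and $\langle\ln W\rangle$.

For (ii), we use the off-diagonal and diagonal coefficients of the three-term recurrence,
\[
a_\nu^2=\nu(\nu+\alpha),\quad e_\nu=2\nu+\alpha+1\qquad\mbox{or}\qquad
a_\nu^2=\frac{\nu(\nu+2\mu-1)}{4(\nu+\mu)(\nu+\mu-1)},\quad e_\nu=0\;.
\]
Now write the variable as $e_\nu+2a_\nu\xi$, again with $\sigma$ a density in $\xi$ and $W=B\sigma$.
For fixed $i$ we have $a_{\nu+i}/a_\nu\to1$ and $(e_{\nu+i}-e_\nu)/a_\nu\to0$, uniformly in the
parameter. The moments of $\sigma$ are diagonal entries of powers of the rescaled Jacobi matrix, so they tend
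to those of the arcsine density $\pi^{-1}(1-\xi^2)^{-1/2}$. Thus $\sigma$ converges weakly to this
density. As the limit is not square integrable on $(-1,0)$, no subsequence is bounded in
$L^2(-1,0)$. Since $AB\geq1$ for $\xi\leq0$,
\begin{equation}
\langle W\rangle\geq\int_{-1}^0\sigma^2d\xi\to\infty\;.\label{diverge}
\end{equation}

On the other hand, $\sigma$ stays bounded on $|\xi|\leq1/2$. Indeed, the smooth function
$u=\pm\sqrt{x\sigma}$ or $u=\pm\sqrt{(1-z^2)\sigma}$ obeys $u''+\kappa u=0$ in $\xi$
\cite[Secs.~4.7, 5.1]{szego}, with
\[
\kappa=\Lambda^2\frac{1+\delta-\xi^2}{(1+\epsilon\xi)^2}\qquad\mbox{or}\qquad
\kappa=\Lambda^2\frac{1+\delta-\xi^2}{(1-\epsilon^2\xi^2)^2}\;.
\]
In the first case $\epsilon=a_\nu/n$ and $\Lambda=1/\delta=a_\nu^2/n$. In the second,
$\epsilon=2a_\nu$, $\Lambda^2=\epsilon^4[(\nu+\mu)^2-\frac14]$ and
$1+\delta=\epsilon^2(\nu^2+2\nu\mu+\mu+\frac12)/\Lambda^2$. In both, $\Lambda\to\infty$,
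$\delta\to0$ and $\epsilon\leq1+o(1)$, so $\kappa'/\kappa$ is bounded on $|\xi|\leq1/2$.
Sonin's function $F=u^2+u'^2/\kappa$ satisfies $|F'|\leq|\kappa'/\kappa|F$, and therefore varies by a
bounded factor on this interval. An integration by parts there gives
$\int F=2\int u^2+O(\Lambda^{-1}\max F)$. Hence $\max u^2=O(\int u^2)$, and $\sigma$ is bounded.

So $W\leq W_0$ on $|\xi|\leq1/2$ for a constant $W_0$. This interval has probability at least
$1/6-o(1)$, because $A\geq1/2$ on it. The last integrand in (\ref{gap}) is nonnegative everywhere,
and it exceeds $\ln(\langle W\rangle/W_0)-1$ on the interval. Thus (\ref{diverge}) proves (ii).

Fact (iii) needs sharper estimates, since $\lambda_1$ and $\lambda_3$ exceed $\lambda_2$ by less than
$0.002$. The Fourier transform of $\varrho_\nu$ is $e^{-t^2/4}L_\nu(t^2/2)$. Parseval's identity and
the expansion $L_\nu=\sum_ib_iL_{\nu-i}^{-1/2}$ give
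\begin{equation}
\int\varrho_\nu^2\,dx=\frac{d_\nu}{\sqrt{2\pi}}\;,\hspace{1cm} d_\nu=\sum_{i=0}^\nu b_i^2\,b_{\nu-i}\;.
\end{equation}
Following S\'anchez-Ruiz \cite{sanchezruiz}, we express the entropy through the potential
$V(x)=\int\varrho_\nu(y)\ln|x-y|\,dy$ at the zeros $x_i$ of $H_\nu$. Factoring $H_\nu$ gives
\begin{equation}
\lambda_\nu=\ln(\nu!\,d_\nu)+(\nu+\tfrac12)(1-\ln2)-2\sum_iV(x_i)\;.\label{lam}
\end{equation}
The standard logarithmic moment of a Laguerre density gives
$V(0)=\frac12\psi(\lceil\nu/2\rceil+\frac12)$.

Put $E=2\nu+1$ and $Q=E-x^2$. Being the square of a solution of $h''+Qh=0$, the density $\varrho_\nu$
is annihilated by the operator
\[
\mathcal{L}f=f'''+4Qf'-4xf\;.
\]
So is its Hilbert transform
\[
w(x)=V'(x)=\int_0^\infty\sin(xt)\,e^{-t^2/4}L_\nu(t^2/2)\,dt\;,
\]
because the two constants that arise on commuting the transform with $x$ and $x^2$ cancel.
The function $w$ is odd and entire, with $w'(0)=2(-1)^\nu$. Its Taylor series, determined by
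$\mathcal{L}w=0$, gives
\begin{gather}
V(y)-V(0)=\sum_{i\geq0}\frac{(-1)^{\nu+i}\,v_i}{2i+2}\;,\label{series}\\
v_0=2y^2,\qquad v_{i+1}=\frac{4Ey^2(2i+1)v_i+8iy^4v_{i-1}}{(2i+1)(2i+2)(2i+3)}\;.\nonumber
\end{gather}
We need it for $\nu=2$, $y^2=1/2$ and for $\nu=3$, $y^2=3/2$. In both cases the recurrence implies
$v_{i+1}/v_i\leq(42+i^2)/[(2i+2)(2i+3)]$, which is less than $1$ for $i\geq3$. The truncation error
is then smaller than the first omitted term. Eight and fourteen terms give, respectively,
$V(y)-V(0)=0.201907$ and $0.016375$, within $10^{-6}$. By (\ref{lam}), to within $10^{-5}$,
\begin{equation}
\lambda_0=0.15343,\quad\lambda_1=0.13611,\quad\lambda_2=0.13436,\quad\lambda_3=0.13603\;.
\end{equation}

To handle all $\nu\geq4$ we derive a formula for $V(x_i)$ that contains no oscillating terms. Let
\begin{equation}
M(x)=\int_0^\infty\frac{e^{-Et+x^2\tanh t}}{\sqrt{\sinh2t}}\,dt\;,\qquad
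N=-\frac{\partial M}{\partial E}\;,\qquad\tau=\frac NM\;.
\end{equation}
This is Durand's Nicholson-type integral for Hermite functions \cite{durand}, used in
Ref.~\cite{elbert} to study their zeros. We verify directly what we need about it. We claim that
\begin{equation}
V(x_i)=\tfrac12\,[\psi(\nu+1)-\ln2]+\tau(x_i)\;.\label{key}
\end{equation}
Let $\langle\cdot\rangle_x$ be the average over $t$ weighted by the integrand of $M$, so that
$\tau=\langle t\rangle_x$. Put $s=\tanh t$ and $m_i=\langle s^i\rangle_x$. For $g=t$ or $g=s^{i+1}$,
integration by parts gives
\begin{equation}
\langle g'\rangle_x=\left\langle g\left(Q+x^2s^2+\frac{1+s^2}{2s}\right)\right\rangle_x\;.
\label{parts}
\end{equation}
In particular,
\begin{equation}
(i+\tfrac12)\,m_i=Q\,m_{i+1}+(i+\tfrac32)\,m_{i+2}+x^2m_{i+3}\;.\label{rec}
\end{equation}
The case $i=0$ says that $\mathcal{L}M=0$, for every real $E>0$.

The bracket $[f,g]=fg''-f'g'+f''g+4Qfg$ satisfies $[f,g]'=f\mathcal{L}g+g\mathcal{L}f$.
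Evaluating at $x=0$, we obtain for all $x$
\begin{equation}
[w,w]=-4\;,\qquad[M,w]=0\;,\qquad[M,M]=2\pi\;.\label{brackets}
\end{equation}
For the last value, let $\omega=\Gamma(\frac{E+1}4)/\Gamma(\frac{E+3}4)$. The substitution
$y=e^{-4t}$ gives $M(0)=\sqrt{2\pi}\,\omega/4$. Also
$EM(0)+\frac12M''(0)=\sqrt{2\pi}/\omega$, which is the case $c=-1/2$ of
\[
\int_0^\infty e^{-Et}(E-2c\tanh t)\sinh^c\!2t\;dt=2^{-c}\,c\;\mathrm{B}\!\left(\tfrac{E-2c+2}4,\,c\right).
\]
This identity follows by parts for $0<c<E/2$ and extends analytically to $-1<c<E/2$.

Differentiating $[M,M]=2\pi$ with respect to $E$ gives $[N,M]=2M^2$. Together with $[M,w]=0$, this yields
\[
\left(V+\frac{Nw'-N'w}{2M}\right)'=w\left(1-\frac{[N,M]}{2M^2}\right)=0\;.
\]
At $x=0$ this constant function equals $V(0)+(-1)^\nu\tau(0)$, where
$\tau(0)=\frac14[\psi(\frac\nu2+1)-\psi(\frac{\nu+1}2)]$. By the duplication formula, its value is
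$\frac12[\psi(\nu+1)-\ln2]$. At a zero $x_i$ we have $w=0$ by orthogonality, and
$w'=-\int\varrho_\nu(y)(x_i-y)^{-2}dy<0$, so $w'=-2$ by (\ref{brackets}). This proves (\ref{key}).
Hence
\begin{gather}
\lambda_\nu=\beta_\nu+\ln d_\nu-2\sum_i\tau(x_i)\;,\label{lam2}\\
\beta_\nu=\ln\nu!+\nu+\tfrac12-\nu\psi(\nu+1)-\tfrac12\ln2\;.\nonumber
\end{gather}

We now bound $\tau$ at the zeros, where $Q>0$. Taking $g=t\geq s+s^3/3$ in (\ref{parts}) gives
$Q\tau\leq\frac12-\frac23m_2-x^2m_3$. From (\ref{rec}), $m_{i+1}/m_i\leq(i+\frac12)/Q$. Inserting
this back into (\ref{rec}) gives $m_{i+1}/m_i\geq(i+\frac12)/Q_i$, where
\[
Q_i=Q+\frac{(i+\frac32)^2}{Q}+\frac{(i+\frac32)(i+\frac52)\,x^2}{Q^2}\;.
\]
Therefore
\begin{equation}
2\tau\leq\frac1Q-\eta\;,\hspace{1cm}\eta=\frac{1}{QQ_0Q_1}\left(1+\frac{15x^2}{4Q_2}\right)>0\;,
\end{equation}
and
\begin{equation}
\lambda_\nu\geq\beta_\nu+\ln d_\nu-T_\nu+\sum_i\eta(x_i)\;,\qquad
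T_\nu=\sum_i\frac1{E-x_i^2}=\frac{H_\nu'(\sqrt E)}{\sqrt E\,H_\nu(\sqrt E)}\;.\label{low}
\end{equation}
Table~\ref{tab} evaluates this bound and settles $4\leq\nu\leq10$.

For $\nu\geq11$ we drop $\eta$ and estimate $T_\nu$ and $d_\nu$. Let $a=\sqrt E$,
$h=H_\nu e^{-x^2/2}$ and $f=\mathrm{Ai}((2a)^{1/3}(x-a))$. On $x\geq a$ the Wronskian $h'f-hf'$ has
derivative $(x-a)^2hf\geq0$ and vanishes at infinity. So $h'/h\leq f'/f$ at $x=a$. Since
$-2^{1/3}\mathrm{Ai}'(0)/\mathrm{Ai}(0)>0.918$, this gives
\[
T_\nu\leq1-0.918\,E^{-1/3}\;.
\]
Next, Pfaff's transformation applied to
$\sum d_\nu y^\nu=(1-y)^{-1/2}\,{}_2F_1(\frac12,\frac12;1;y)$ shows that
$d_\nu=\sum_i(-1)^i\binom\nu ib_i^2$. The $b_i^2$ are the moments of a product of two independent
arcsine variables on $[0,1]$, whose density is $2\mathrm{K}(\sqrt{1-y})/(\pi^2\sqrt y)$, with
$\mathrm{K}$ the complete elliptic integral. Thus $d_\nu$ is the mean of $(1-y)^\nu$ for this
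density. In particular it decreases from $d_0=1$, $d_1=3/4$. The inequality
$2\mathrm{K}(\sqrt{1-y})\geq\ln(16/y)$ \cite[Sec.~19.9]{dlmf} gives
\[
d_\nu\geq\pi^{-2}\,\mathrm{B}(\tfrac12,\nu+1)\,[\ln16+\psi(\nu+\tfrac32)-\psi(\tfrac12)]\;,
\]
where the last bracket exceeds $\ln(\nu+1)+4.736$. Consequently
\begin{align}
\lambda_\nu\geq{}&\left\{\beta_\nu+\ln\mathrm{B}(\tfrac12,\nu+1)-2\ln\pi-1\right\}\nonumber\\
&+\left\{\ln[\ln(\nu+1)+4.736]+0.918\,(2\nu+1)^{-1/3}\right\}.\label{tail}
\end{align}
The first brace has increments $\ln\nu-\psi(\nu)-\ln(1+\frac1{2\nu})>0$. The second increases wherever
\[
\frac{(2\nu+1)^{4/3}}{(\nu+1)[\ln(\nu+1)+4.736]}>0.612\;.
\]
This quotient is increasing and exceeds $0.75$ at $\nu=11$. Finally, the right side of (\ref{tail})
exceeds $0.137$ at $\nu=11$. This proves (iii), and with it Theorem~1.

The proof gives no explicit threshold for $n$, but a failure of the rule $l=n-1$ can be located.
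{\it Among any $19$ consecutive levels with $n\geq1000$, there is one in which no orbital with
$l=n-1$ minimizes $C_p$.} In case (p), beta integrals and Eq.~(\ref{G}) below show that
$\lambda[\hat R_{n,n-2}^2]-\lambda[\hat R_{n,n-1}^2]$ equals
\begin{align}
&\ln\frac{3(2n-1)(16n^2+208n+275)}{(4n-3)(4n-5)(16n^2+48n+35)}\nonumber\\
&\hspace{1cm}+\psi(n+\tfrac12)-\psi(\tfrac32)+1-\frac3{2n-1}-\frac4{2n+1}\;.\label{diff}
\end{align}
Using $\psi(y)<\ln y$ and $\ln(1+y)\leq y$, this is at most
\[
\ln\tfrac38+1-\psi(\tfrac32)+\frac2{n-2}+\frac{10}n-\frac7{2n+1}<-0.0083\qquad(n\geq1000)\;.
\]
Let $\lambda^*_l=\min_m\lambda[|Y_{l,m}|^2]\geq0$. If level $n\geq1000$ obeys the rule, then
$\lambda^*_{n-2}-\lambda^*_{n-1}>0.0083$. Nineteen consecutive drops of this size exceed $0.157$.
This is impossible, because the choice $m=l$ gives, for $l\geq998$,
\[
\lambda^*_l\leq\ln\frac{(2l+1)b_l}{(4l+1)b_{2l}}+l\,[\psi(l+\tfrac32)-\psi(l+1)]
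\leq\frac{1-\ln2}2+\frac1{2l}<0.154\;.
\]

Second, we turn to the Fisher-Shannon information,
\begin{equation}
P=\frac{1}{2\pi e}\,e^{2S/3}\,I\;,\hspace{1cm} I=\int\frac{|\nabla\rho|^2}{\rho}\;.
\end{equation}
In terms of $k$ and $j$, the known values of $I$ \cite{romera2005} read
\begin{gather}
I_r=4(k+j+1)/n^3\;,\\
I_p=2n^2\left[\,2n(k+j+1)+3(k+1)^2+1+3(2k+1)j\,\right].
\end{gather}

\medskip\noindent
{\bf Theorem 2.} {\it For every $n$, the only orbitals of level $n$ that minimize $P_r$ are the
circular ones, $l=|m|=n-1$. The same holds for $P_p$.}
\medskip

Let the superscript $c$ mark the circular orbital. We must show that
\[
\Delta=\tfrac32\ln(P/P^c)=\tfrac32\ln(I/I^c)+S-S^c
\]
is positive when $k+j\geq1$, and hence $n\geq2$. In both spaces we use the angular estimate
\begin{equation}
\Theta\equiv\frac{4\pi}{\sqrt{2l+1}}\int|Y_{l,m}|^4d\Omega\;\leq\;
\begin{cases}1,&j=0,\\ 0.52\,(j+1),&j\geq1.\end{cases}\label{theta}
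\end{equation}
To prove it, expand $Y_{l,m}^2$ in spherical harmonics \cite{edmonds}. Then
$\Theta=\sum_{i=|m|}^l\pi_i\theta_i$, where
\begin{gather*}
\pi_i=(4i+1)\begin{pmatrix}l&l&2i\\m&m&-2m\end{pmatrix}^2,\qquad\sum_i\pi_i=1\;,\\
\theta_i=(2l+1)^{3/2}\begin{pmatrix}l&l&2i\\0&0&0\end{pmatrix}^2
=\frac{(2l+1)^{3/2}\,b_i^2\,b_{l-i}}{(2l+2i+1)\,b_{l+i}}\;.
\end{gather*}
Let $i\geq1$ and $q=l-i\leq j$. The Wallis bounds and $(2l+1)/(2i+1)\leq(2q+3)/3$ give
\[
\theta_i^2\leq\frac\pi{32}\,(2q+3)^2\,b_q^2\leq\max\left\{1,\frac{q+1}2\right\}.
\]
This proves (\ref{theta}) for $m\neq0$. For $m=0$ and $l\geq2$, the term $i=0$ contributes
$(2l+1)^{-1/2}<1/2$, so $\Theta\leq\frac12+\sqrt{l/2}\leq(l+1)/2$. The two remaining values are
$\Theta=1$ for $Y_{0,0}$ and $\Theta=3\sqrt3/5<1.04$ for $Y_{1,0}$. We shall also use
\begin{equation}
\tfrac12\ln2-\ln0.52=1.0005\ldots>1\;.\label{num}
\end{equation}

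In position space, the formula for the disequilibrium in Ref.~\cite{dehesa2009} can be written as
\[
D_r=\frac{\Theta\sqrt{2l+1}}{4\pi n^5}\sum_{i=0}^kb_{k-i}^2\,b_i\,b_{2l+1+i}
\;\leq\;\frac{d_k\,\Theta}{4\pi^{3/2}n^5}\;.
\]
The circular density is $(r\sin\theta/n)^{2n-2}e^{-2r/n}/[\pi n^4\Gamma(n)^2]$. Direct integration and
the Stirling bounds for $\ln\Gamma$ and $\psi$ give
\[
S_r^c=\ln[\pi n^4\Gamma(n)^2]+2n+\frac1n-2(n-1)\psi(n)\leq\ln(2\pi^2n^5)+1+\frac1{3n}\;.
\]
Since $S_r\geq-\ln D_r$ by Jensen's inequality, and $1+\ln(\sqrt\pi/2)<0.88$,
\begin{equation}
\Delta_r\geq\tfrac32\ln(k+j+1)-\ln(d_k\Theta)-0.88-\frac1{3n}\;.
\end{equation}
If $j=0$, then $k\geq1$ and $d_k\leq3/4$, so $\Delta_r>0.28$. If $j\geq1$ and $n\geq3$, then
(\ref{theta}) and (\ref{num}) give $\Delta_r>1-0.88-1/9>0$. Only the orbital $(2,1,0)$ is left.
Its entropy differs from $S_r^c$ by the angular amount $\ln2-1$, so $\Delta_r=\frac52\ln2-1>0$.

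In momentum space, take $\sigma$ as in case (p). Because $\sigma$ is even,
\begin{gather}
S_p=-3\ln n+S_F-4G_l\;,\qquad G_l=\int(1-z)\ln(1-z)\,\sigma\,dz\;,\\
S_F=-\int\sigma\ln\frac{\sigma}{\sqrt{1-z^2}}\,dz-\int|Y_{l,m}|^2\ln|Y_{l,m}|^2\,d\Omega\;.\nonumber
\end{gather}
Here $S_F$ is the entropy of the orbital on Fock's three-sphere \cite{fock}. Two logarithmic moments
are known from the calculation of $S_p$ \cite{yanez1994,lopezrosa2013}:
\begin{gather*}
\int\sigma\ln(1-z^2)\,dz=2[\psi(n+l+1)-\psi(n)-\ln2]-\frac1n\;,\\
\langle\ln np\rangle=\frac{2n(2l+1)}{4n^2-1}-1\;.
\end{gather*}
By parity, $G_l$ is half the first minus the second. Hence $G_0<1-\ln2$, and for $1\leq l\leq n-1$,
\begin{equation}
0<G_{l-1}-G_l=\frac{4n}{4n^2-1}-\frac1{n+l}\leq\frac1{2n+1}\;.\label{G}
\end{equation}
Also $G_{n-1}\geq0$ by convexity.

To bound $S_F$, expand in Chebyshev polynomials,
\[
\sigma=\frac2\pi\sqrt{1-z^2}\,\sum_{J=0}^{n-1}c_JU_{2J}(z)\;.
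\]
Identify the three-sphere with $SU(2)$, and let $\mathcal{D}$ be the representation of spin
$s=(n-1)/2$. The Fock harmonics, normalized for the Haar probability measure, are
$\sqrt n\,\mathrm{tr}(\mathsf{T}_{lm}\mathcal{D})$, where the $\mathsf{T}_{lm}$ are the orthonormal
irreducible tensor operators. The polynomial $U_{2J}$ is the character of spin $J$. Schur's orthogonality
relations then give
\[
c_J=\frac{n\sum_{m,m'}\mathrm{tr}(\mathsf{T}_{Jm'}^\dagger\mathsf{T}_{lm}\mathsf{T}_{Jm'}
\mathsf{T}_{lm}^\dagger)}{(2l+1)(2J+1)}=\pm\,n\begin{Bmatrix}s&s&l\\s&s&J\end{Bmatrix}.
\]
The orthogonality of the $6j$ symbols \cite{edmonds}, applied to the first and to the third column,
gives $c_J^2\leq1$ and $\sum(2J+1)c_J^2=n^2/(2l+1)$. Therefore
\[
\Big(\sum_Jc_J^2\Big)^2=\sum_Jc_J^2\Big(c_J^2+2\sum_{J'<J}c_{J'}^2\Big)\leq\frac{n^2}{2l+1}\;.
\]
As $\int\sigma^2(1-z^2)^{-1/2}dz=\frac2\pi\sum c_J^2$, Jensen's inequality yields
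$S_F\geq\ln[2\pi^2/(n\Theta)]$. The circular orbital has density $nu^{n-1}/2\pi^2$ on the sphere,
where $u=(1-z^2)\sin^2\theta$ is uniform on $[0,1]$ under the Haar measure. So
$S_F^c=\ln(2\pi^2/n)+1-1/n$. With $\mathcal{R}=I_p/I_p^c$ we arrive at
\begin{equation}
\Delta_p\geq\tfrac32\ln\mathcal{R}-\ln\Theta-1+\frac1n-4\min\left\{\frac k{2n+1},\;1-\ln2\right\}.
\label{dp}
\end{equation}
Three cases remain to be checked.

If $k=0$ and $j\geq1$, then $\mathcal{R}\geq(j+1)(2n+3)/(2n+4)$. By (\ref{theta}) and (\ref{num}),
$\Delta_p>1/n-3/(4n+6)>0$.

If $k\geq1$ and $j\geq1$, then $n\geq k+2$ and $\mathcal{R}\geq k+j+1$. The inequality of the
arithmetic and geometric means gives $\mathcal{R}^3\geq27k(j+1)^2/4$. Hence
\[
\Delta_p\geq\tfrac12\ln(27k)-\ln1.04-1-\min\left\{\frac{4k-2}{2k+5},\;1.228\right\}.
\]
This exceeds $0.2$ for $k=1,2,3$ and $0.07$ for $k\geq4$.

If $k\geq1$ and $j=0$, then
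\[
\Delta_p\geq\tfrac32\ln\frac{3(k+1)^2+2n(k+1)+1}{2n+4}-1+\frac1n-\frac{4k}{2n+1}\;.
\]
The quadratic has real roots, so the right side is concave in $k$, and it is enough to test $k=1$ and
$k=n-1$. At $k=1$ it is at least
\[
\tfrac32\ln2-1+\frac{15}{8n+26}+\frac1n-\frac4{2n+1}>\frac{14n^2-29n+26}{n(2n+1)(8n+26)}>0\;.
\]
At $k=n-1\geq2$ it exceeds $\frac32[\ln\mathcal{R}-2+2/n]$, with $\mathcal{R}=(5n^2+1)/(2n+4)$. This
is positive for $n=3$ ($\mathcal{R}=4.6$), for $n=4$ ($\mathcal{R}=6.75$) and for $n\geq5$
($\mathcal{R}\geq9>e^2$). Theorem~2 is proved.

In conclusion, the two indicators do not select the same states. The Fisher-Shannon information picks
the circular orbitals in every level. The statistical complexity picks, in all high levels, the
orbitals with two radial and two angular nodes, because the least complex eigenstate of the
one-dimensional oscillator is its second excited state. The gain is small, and finite-size terms hide
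it at moderate $n$. For example, the difference (\ref{diff}) tends to $-0.017$ but is still $+0.19$ at
$n=30$, in agreement with the ordering seen in Ref.~\cite{sanudo2008}. We have not determined the first
level at which the rule fails, nor considered superpositions of orbitals.

The link with the Bohr model proposed in Ref.~\cite{sanudo2008} survives as an asymptotic statement.
By (ii), any sequence of orbitals with bounded complexity has $n-|m|$ bounded, and so concentrates
on the Bohr circle as $n\to\infty$. In particular, the minimizers of $C$ have mean radius
$\langle r\rangle=n^2+\frac52n-3$, whose ratio to the Bohr radius $n^2$ tends to one.

\newpage

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline
$\nu$ & $\beta_\nu+\ln d_\nu\geq$ & $T_\nu\leq$ & $x_i^2$ kept & $\sum\eta\geq$ & $\lambda_\nu\geq$\\
\hline
4  & 0.6681 & 0.5480 & $(3\pm\sqrt6)/2$   & 0.0152 & 0.1353\\
5  & 0.7030 & 0.5784 & $(5+\sqrt{10})/2$  & 0.0112 & 0.1358\\
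6  & 0.7308 & 0.6021 & $5.5253\ldots$     & 0.0105 & 0.1392\\
7  & 0.7539 & 0.6212 & $7.0328\ldots$     & 0.0099 & 0.1426\\
8  & 0.7736 & 0.6372 & none               & 0      & 0.1364\\
9  & 0.7906 & 0.6508 & none               & 0      & 0.1398\\
10 & 0.8057 & 0.6625 & none               & 0      & 0.1432\\
\hline
\end{tabular}
\caption{The lower bound (\ref{low}) for $4\leq\nu\leq10$. Each listed value of $x_i^2$ stands for the
two zeros $\pm x_i$ of $H_\nu$. The other terms $\eta(x_i)$ are positive and have been dropped.}
\label{tab}
\end{table}

\end{document}
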